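\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\go}{{\tilde g}}
\newcommand{\T}{{\bf T}}

\begin{document}

\begin{center}
{\LARGE\bf Hadron Multiplicities with Massive Gluinos\\[4pt]
beyond the Modified Leading Log Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large Abstract}
\begin{quote}
We compute the effect of a gluino of mass $m$ on the hadron multiplicity distribution in $e^+e^-$ annihilation through relative order $\alpha_s$, one order beyond the modified leading log approximation. The result is a closed set of evolution equations, with threshold conditions at the scale $e^{5/6}m$. It applies to any coloured fermion and needs no hadronization model. We solve it in closed form for the average multiplicity and, far above threshold, for the dispersion. Contrary to an earlier claim, the gluino does not act only through the running of $\alpha_s$. Just above threshold the effect of the slower running cancels. Far above threshold the scaling violations of the distribution determine the Casimirs and indices of the coloured particles.
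\end{quote}

\section{Introduction}

Cuypers \cite{Cuy} concluded that a massless gluino leaves the evolution of the multiplicity distribution unchanged, apart from slowing the running of $\alpha_s$. A similar assumption was later used for particle spectra \cite{LO}. Light gluinos have since been excluded \cite{KS}, so the question must now be asked with a mass. What does a heavy coloured fermion, pair produced inside a shower, do to the number of hadrons?

For massless partons much is known. The modified leading log approximation (MLLA) gives the corrections of relative order $\sqrt{\alpha_s}$ to the average multiplicity \cite{Mue} and to the higher moments \cite{MW,Basics}. The average is known to the next order for hadrons \cite{KVY,BKK} and for subjets \cite{MSS}. Using the light-ray operators of Ref.~\cite{CCSZ}, Wang has carried its growth rate to N$^4$LL accuracy \cite{Wang}. Quark thresholds enter that work only through the matching of the coupling. For the shape of the distribution, the treatments beyond the MLLA include part of the higher orders, notably energy conservation \cite{DG,DW}.

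Less is known with masses. The dead cone of a primary heavy quark is understood in the MLLA \cite{SDKK}, with partial results beyond it \cite{DFKO}. The average subjet multiplicity with quark thresholds has been obtained at MLLA order \cite{BFSSV}. The threshold conditions for fragmentation functions \cite{CNO} are known only at fixed order, where their first moments diverge.

Our aim is the complete effect of a massive gluino on the whole distribution, one order beyond the MLLA. In the next section we state our assumptions about hadronization. We then derive the evolution equations and their threshold conditions, which are our main result. We solve them for the average multiplicity and for the higher moments. Finally we check them against known limits and explain why the cancellation found in Ref.~\cite{Cuy} does not occur.

\section{Hadronization}

We compare QCD with $N_f$ massless flavours, marked by a superscript $0$, with the same theory extended by a gluino of mass $m\gg\Lambda$. The two couplings agree far below $m$. In both theories we study the generating function
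\begin{equation}
G(Q,u)=\sum_n P_n\,e^{-un}
\end{equation}
of light-quark events at centre of mass energy $Q$. We work in perturbation theory, take the usual soft and collinear factorization as given, and assume the following:
\begin{itemize}
\item hadronization involves only scales of order $\Lambda$, and is thus the same in both theories;
\item gluinos are produced only through their gauge coupling;
\item a gluino hadronizes before it decays. Its decay adds an independent number of hadrons, with generating function $D(u)$ and mean $d$. For a stable gluino $D=1$.
\end{itemize}

A Dirac fermion $R$ with Casimir $C_R$ and index $T_R$ is described by
\begin{equation}
c_R=\frac{C_R}{N_c},\qquad \tau_R=\frac{2T_R}{3N_c},\qquad \rho_R=2c_R-1 .
\end{equation}
For a Majorana fermion $\tau_R$ is halved. The light quarks together have $\tau_q=N_f/3N_c$. For the heavy fermion we drop the label, so that a gluino has $c=1$ and $\tau=1/3$. We keep $c$ and $\tau$ general, which also covers secondary heavy quarks. We define
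\begin{equation}
S_n=\sum_R\tau_R\,\rho_R^{\,n},\qquad S=S_0+S_1,\qquad b=\frac{11}{6}-S_0 ,
\end{equation}
where the sum runs over the active species, and
\begin{equation}
a=\frac{N_c\alpha_s}{2\pi},\qquad \mu_0=e^{5/6}m,\qquad t=\ln\frac{\mu^2}{\mu_0^2},\qquad g=\sqrt{a(\mu_0)},\qquad x=gt .
\end{equation}
A prime denotes $d/dt$.

We expand in $g$ at fixed $x$, $u\overline n$ and $d/\overline n(m)$. The double logarithms are then of order one, and the MLLA supplies the terms of order $g$. We want the gluino effect through order $g^2$. Terms suppressed by $1/\overline n(m)$ are smaller than any power of $g$ and are dropped.

\section{Parton Shower}

Consider a set of partons resolved at the scale $\mu$, with colour charges $\T_i$ and pair masses $s_{ij}$. The dipole $ij$ emits a soft gluon with density
\begin{equation}
a\,\frac{-2\,\T_i\cdot\T_j}{N_c}\,\frac{dk_\perp^2}{k_\perp^2}\,dy
\end{equation}
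over a rapidity range $\ln(s_{ij}/k_\perp^2)$. Real and virtual emission together carry the weight $G_g(k_\perp)-1$, where $G_g$ is the generating function of a gluon jet.

We split the range into $\ln(s_{ij}/\mu^2)+\ln(\mu^2/k_\perp^2)$. By colour conservation the second piece is a sum over single partons. We absorb it, together with the hard collinear splittings below $\mu$, into jet functions $G_i(\mu)$. The radiation below $\mu$ then gives the factor
\begin{equation}
\prod_iG_i(\mu)\Big[1+W(\mu)\sum_{i<j}\frac{-2\,\T_i\cdot\T_j}{N_c}\ln\frac{s_{ij}}{\mu^2}+O(g^2)\Big],
\label{dip}
\end{equation}
where
\begin{equation}
W(\mu)=\int^{\mu^2}\frac{dk_\perp^2}{k_\perp^2}\,a\,[G_g(k_\perp)-1].
\end{equation}
Since $G_g-1$ dies out over a range $1/g$ in $t$, $W$ is of order $g$. The remainder in Eq.~(\ref{dip}) contains the square of the $W$ term, and corrections confined to a finite rapidity interval, which are at most of order $a$.

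For the average multiplicity, Eq.~(\ref{dip}) is the familiar multi-jet formula \cite{Basics,EGK}, and $W$ plays the role of the logarithmic detector of Refs.~\cite{CCSZ,Wang}. All of hadronization is contained in the values of $W$ and $G_i$ at some scale below $m$. For the primary quark pair, $G(Q)=G_q^2(Q)\,[1+O(g^2)]$.

Without gluinos these functions obey the MLLA equations \cite{Basics}:
\begin{align}
W'&=a(G_g-1),\qquad (\ln G_q)'=c_q\big[W-\tfrac32a(G_g-1)\big],\nonumber\\
(\ln G_g)'&=W-\tfrac{11}6a(G_g-1)+a\tau_q\big(G_q^2/G_g-1\big).
\label{mlla}
\end{align}

Because $t\sim1/g$, a term of order $g^{n+1}$ in $(\ln G_i)'$, or of order $g^{n+2}$ in $W'$, changes $\ln G$ at order $g^n$. Two-loop terms in $(\ln G_i)'$, and terms of order $a^2W$ in $W'$, are therefore negligible. A gluino loop reaches a quark line or a soft current only through a gluon propagator, so it first appears there at order $a^2\tau$. Through order $g^2$ the gluino can thus enter in only three ways:
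\begin{description}
\item[by gluon splitting,] through terms $a\tau$ and $a\tau W$ in $(\ln G_g)'$, and a threshold constant of order $a\tau$ in $\ln G_g$;
\item[by soft emission,] through terms $a^2\tau$ in $W'$, including the change of the coupling;
\item[by its own radiation,] through $G_\go$. This is always multiplied by $a\tau$, and is needed only through order $g$.
\end{description}
Each gluino loop costs at least one power of $g$. Corrections of order $g^2$ that contain no gluino, such as the one-loop hard matrix element, therefore affect $\ln G-\ln G^0$ only at order $g^3$. We need not compute them. We now take the three effects in turn.

A gluon splits into a pair of mass squared $s>4m^2$ with probability
\begin{equation}
a\tau\,h(s)\frac{ds}{s},\qquad h=\frac{v(3-v^2)}2,\qquad v=\sqrt{1-\frac{4m^2}s}.
\end{equation}
We include in $G_g(\mu)$ the pairs with $s<\mu^2$. For $s\gg m^2$ the energy fraction $z$ is distributed as $\frac32[z^2+(1-z)^2]$.

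The splitting changes Eq.~(\ref{dip}) as follows. The new dipole inside the pair has colour weight $2c-1$. The dipoles joining one gluino to all other partons have total weight $1$, and their masses squared are those of the parent gluon times $z$ or $1-z$. The factor (\ref{dip}) is thus multiplied by
\begin{equation}
\frac{G_\go^2}{G_g}\Big\{1+W\Big[(2c-1)\ln\frac s{\mu^2}+\ln z(1-z)\Big]\Big\}.
\label{ratio}
\end{equation}
This does not depend on the azimuth, so spin correlations drop out. The average of $\ln z(1-z)$ is $3(-\frac19-\frac{11}{18})=-\frac{13}6$, a constant familiar from dipole cascades \cite{Gus,Cuy}. Setting $s=\mu^2$ and subtracting the virtual term, we find that $(\ln G_g)'$ gains
\begin{equation}
a\tau\Big[\Big(1-\frac{13}6W\Big)\frac{G_\go^2}{G_g}-1\Big].
\label{split}
\end{equation}

The mass matters only in a finite range of $t$. There the $W$ term contributes at order $aW\sim g^3$, and the jet functions may be treated as constant. We need only
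\begin{equation}
\int_{4m^2}^{\mu^2}h(s)\frac{ds}s
=\Big[\ln\frac{1+v}{1-v}-2v+\frac{v^3}3\Big]_{s=\mu^2}
\;\longrightarrow\;\ln\frac{\mu^2}{m^2}-\frac53=t .
\label{thr}
\end{equation}
Hence the term (\ref{split}) may be switched on abruptly at $\mu_0$. To first order in $\tau$, and leaving aside the $W$ terms,
\begin{equation}
G_g=G_g^0+a\tau t\,(G_\go^2-G_g^0).
\label{gg}
\end{equation}

For soft emission at order $a^2\tau$ we use the dispersive method \cite{disp}. The gluino loop is a self-energy insertion, with three kinds of cut. Purely virtual cuts have weight zero. A real gluon is emitted with the on-shell coupling, which is $a^0$, and has weight $G_g^0-1$. A real pair has weight $G_\go^2-1$, and is emitted with $dk_\perp^2/k_\perp^2$ replaced by
\begin{equation}
\frac{dk_\perp^2}{k_\perp^2+s}\;a\tau\,h(s)\frac{ds}s .
\end{equation}
Its rapidity range is set by $k_\perp^2+s$, so we include in $W(\mu)$ the pairs with $k_\perp^2+s<\mu^2$. The $k_\perp$ integral gives $\ln(\mu^2/s)$. Differentiating and using Eq.~(\ref{thr}), we obtain
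\begin{equation}
W'=a^0(G_g^0-1)+a^2\tau t\,(G_\go^2-1).
\label{canc}
\end{equation}
With Eq.~(\ref{gg}) this becomes
\begin{equation}
W'=a^0(1+a\tau t)\,(G_g-1).
\end{equation}
The equation for $W$ thus keeps its form, with a coupling that is continuous at $\mu_0$ and runs with the gluino above it. Since $t=\ln(\mu^2/m^2)-\frac53$, this is the coupling of Catani, Marchesini and Webber \cite{CMW}, whose matter dependence is $a=a_{\overline{\rm MS}}(1-\frac53S_0a)$. Replacing Eq.~(\ref{thr}) by its limit shifts $W$ by $O(a^2)$, which is of relative order $g^3$.

Finally, far above $m$ a gluino radiates like a quark with $c_q$ replaced by $c$. For $k_\perp\ll m$, a colour singlet pair of relative rapidity $\eta$ radiates over the effective range $\eta\coth\eta-1$. For $s\gg m^2$ this tends to $\ln(s/m^2)-1$. Comparing with Eq.~(\ref{dip}) at $\mu\sim m$ gives
\begin{equation}
\ln G_\go(\mu)=\ln D+c\,W\Big(\ln\frac{\mu^2}{m^2}-1\Big)+O(g^2),
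\end{equation}
which is the MLLA dead cone \cite{SDKK}.

The light quarks can be treated in the same way. Collecting all terms, we have for $\mu>\mu_0$
\begin{align}
(1/a)'&=b,\qquad\qquad W'=a\,(G_g-1),\label{m1}\\
(\ln G_R)'&=c_R\Big[W-\frac32a(G_g-1)\Big]\qquad(R=q,\go),\label{m2}\\
(\ln G_g)'&=W-\frac{11}6a(G_g-1)+a\sum_R\tau_R\Big[\Big(1-\frac{13}6W\Big)\frac{G_R^2}{G_g}-1\Big].\label{m3}
\end{align}
At $\mu_0=e^{5/6}m$ the functions $a$, $W$, $G_g$ and $G_q$ equal their values in QCD, and
\begin{equation}
\ln G_\go(\mu_0)=\ln D+\frac23\,c\,W(\mu_0).
\label{m4}
\end{equation}

This is our main result. {\em Solve Eqs.~(\ref{m1})--(\ref{m4}) with and without the gluino. The difference of the two values of $2\ln G_q(Q)$ equals $\ln G-\ln G^0$, with an error of order $g^3$.} The QCD input at $\mu_0$ is needed only to MLLA accuracy. For a massless gluino the same equations hold, with non-perturbative initial values.

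\section{Analytic Solution}

Let $N_i$ and $w$ be the coefficients of $-u$ in $\ln G_i$ and $W$. We set $X=N_q/c_q$, so that $\overline n=2c_qX$. The equations become
\begin{align}
w'&=aN_g,\qquad X'=w-\tfrac32w',\nonumber\\
N_g'&=w-\tfrac{11}6aN_g+a\sum_R\tau_R\big(2N_R-N_g-\tfrac{13}6w\big).
\label{lin}
\end{align}
We choose units in which $X(0)=1$. The decay multiplicity is then $\nu=2c_qd/\overline n^{\,0}(\mu_0)$, and $w(0)=g+O(g^2)$. Equations (\ref{m2}) and (\ref{m4}) give $N_\go=c(X-1)+\nu+\frac23cw(0)$. Eliminating $N_g$, we find
\begin{equation}
\frac{w''}a+\frac{11}3w'-w=a\Big[SX-J-\frac{13}6S_0w\Big],
\label{third}
\end{equation}
where
\begin{equation}
J=j-\tfrac43\tau c\,g+O(g^2),\qquad j=2\tau(c-\nu).
\end{equation}

For the homogeneous equation put $w=Y'$, $X=Y-\frac32Y'$ and $\Gamma=Y'/Y$. Then
\begin{equation}
\frac{\Gamma^3+3\Gamma\Gamma'+\Gamma''}a+\frac{11}3(\Gamma^2+\Gamma')-\Gamma=a\Big[S-\Big(\frac32S+\frac{13}6S_0\Big)\Gamma\Big],
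\end{equation}
and $X$ grows at the rate $\gamma=\Gamma+[\ln(1-\frac32\Gamma)]'$. Expanding in $\sqrt a$ with $a'=-ba^2$, we obtain two fast solutions $F_\pm=\exp\int_0^t\gamma_\pm\,dt$, with
\begin{align}
\gamma_\pm&=\pm\sqrt a-k_1a\pm k_2a^{3/2},\qquad k_1=\frac{11}{24}+\frac{S_0}4-\frac{S_1}2,\label{k1}\\
k_2&={\rm const}-\frac{149}{96}S_0+\frac{S_1}6+\frac3{32}S_0^2-\frac34S_0S_1-\frac38S_1^2 .
\end{align}
Here and below, ``const'' is a purely gluonic number which drops out of the gluino effect.

The third solution is slow and obeys $X'=a(J-SX)[1+O(a)]$. Its amplitude will turn out to be of order $g$. Therefore
\begin{equation}
X=Z_+F_++Z_-F_-+Z_0(1-gSx)+gJ\Big[x-\frac g2(b+S)x^2\Big]+O(g^3).
\label{sol}
\end{equation}

Below threshold $X=F_+^0$. At threshold $X$, $w$ and $w'$ are continuous. By Eq.~(\ref{third}), $w''$ jumps by $2\tau\nu g^4+O(g^5)$, so $d^2X/dx^2$ jumps by $-3\tau\nu g^2$. The first two $x$ derivatives of $F_\pm$ at $x=0$ are
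\begin{equation}
\lambda_\pm=\pm1-gk_1\pm g^2k_2,\qquad
\xi_\pm=1\mp g\Big(2k_1+\frac b2\Big)+g^2(k_1^2+2k_2+k_1b).
\end{equation}
The amplitudes thus satisfy $Z_++Z_-+Z_0=1$ and
\begin{align}
Z_+\lambda_++Z_-\lambda_-+g(J-SZ_0)&=\lambda_+^0,\nonumber\\
Z_+\xi_++Z_-\xi_--g^2J(b+S)&=\xi_+^0-3\tau\nu g^2 .
\end{align}

Write $Z_+=1+gz_1^++g^2z_2^+$ and $Z_-=gz_1^-+g^2z_2^-$. Define $\Delta_i=k_i^0-k_i$, so that $\Delta_1=\tau(c-\frac34)$. Using $b^0=b+\tau$ and solving order by order gives
\begin{align}
z_1^+&=\tau\Big(\frac78-\frac{5c}2+\nu\Big),\qquad z_1^-=\tau\Big(\frac18+\frac c2-\nu\Big),\label{z1}\\
z_2^+-z_2^-&=\Delta_2+\frac43\tau c+\tau\rho\,(S-k_1),\\
z_2^++z_2^-&=2\Delta_2+\Delta_1\Big(\Delta_1+\frac b2\Big)+\tau k_1^0-3\tau\nu+j\Big(\frac b2+S-2k_1\Big).\label{z2}
\end{align}
Equations (\ref{sol}) and (\ref{z1})--(\ref{z2}) give the ratio
\begin{equation}
\frac{\overline n(Q)}{\overline n^{\,0}(Q)}=\frac{X}{F_+^0}+O(g^3)
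\end{equation}
in closed form for all $x>0$.

For $x\gg1$ only the growing solution survives, and we obtain the decoupling relation
\begin{equation}
\overline n(Q)=Z_+\;\overline n^{\,0}(\mu_0)\,\exp\int_{\mu_0^2}^{Q^2}\gamma_+\,\frac{d\mu^2}{\mu^2}.
\label{dec}
\end{equation}
Since $Z_+$ is built up at $x\sim1$, the rate $\gamma_+$ of the massless theory may be used here to whatever order it is known. Matching the coupling alone amounts to $Z_+=1$, and misses a term as large as the NNLL correction to the growth rate.

For a gluino with $N_c=3$ and $N_f=5$ we have $b=\frac{17}{18}$, $S=\frac{94}{81}$, $k_1=\frac{353}{648}$, $k_1^0=\frac{407}{648}$ and $\Delta_2=\frac{421}{648}$. Hence
\begin{align}
Z_+&=1-\Big(\frac{13}{24}-\frac\nu3\Big)g+\Big(\frac{6253}{3888}-\frac{331}{486}\nu\Big)g^2,\label{Zp}\\
Z_-&=\Big(\frac5{24}-\frac\nu3\Big)g+\Big(\frac{1201}{3888}-\frac{331}{486}\nu\Big)g^2 .
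\end{align}

For small $x$, Eq.~(\ref{sol}) reduces to
\begin{align}
X-F_+^0={}&g\tau\Big[\frac\nu3x^3+\frac{2c+1}{24}x^4+O(x^5)\Big]\nonumber\\
&-g^2\tau\Big[\frac{3\nu}2x^2+\frac{5c+11}{18}x^3+O(x^4)\Big].
\label{small}
\end{align}
The slower running by itself would give a term $g\tau x^3/6$, even for $\nu=0$. This term is absent, for a reason visible in Eq.~(\ref{canc}). The larger coupling produces more gluons, but just as many are lost by splitting into gluinos. What remains is the hadrons which the pairs themselves produce.

\section{Higher Moments}

Each cumulant of rank $r\ge2$ obeys a linear equation whose source grows like $X^r$. For $x\gg1$, or for a massless gluino at high energy, the initial values are therefore forgotten. Then $\ln G_R=c_R\chi$ and $\ln G_g=\chi+\psi$, where $\chi$ and $\psi$ depend only on $a$ and $\zeta=-uX$. We write
\begin{equation}
\chi=\sum_{r\ge1}K_r\frac{\zeta^r}{r!},\qquad K_1=1 .
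\end{equation}
The $r$-th cumulant of $P_n$ is $\overline n^{\,r}K_r/(2c_q)^{r-1}$. Equations (\ref{m1})--(\ref{m3}) become
\begin{align}
W'&=a(e^{\chi+\psi}-1),\qquad \chi'=W-\tfrac32W',\nonumber\\
\psi'&=-\tfrac13W'+a\sum_R\tau_R\big[(1-\tfrac{13}6W)\,e^{\rho_R\chi-\psi}-1\big].
\label{kno}
\end{align}

Put $\chi=\chi^{(0)}+\sqrt a\,\chi^{(1)}+\dots$, $\psi=\sqrt a\,\psi^{(1)}+\dots$ and $\theta=\zeta\,\partial_\zeta$. The leading order is the known equation $\theta^2\chi^{(0)}=e^{\chi^{(0)}}-1$ \cite{Basics}. At the next order
\begin{align}
\theta\psi^{(1)}&=-\frac13\big(e^{\chi^{(0)}}-1\big)+\sum_{n\ge1}\frac{S_n}{n!}\big(\chi^{(0)}\big)^n,\\
\big(\theta^2-e^{\chi^{(0)}}\big)\chi^{(1)}&=2k_1\theta^2\chi^{(0)}+\frac b2\theta\chi^{(0)}-\frac32\theta e^{\chi^{(0)}}+e^{\chi^{(0)}}\psi^{(1)} .
\end{align}
Consider the coefficient of $\zeta^r/r!$ in the second equation. On the left it is $(r^2-1)K_r^{(1)}$ plus terms of lower rank. On the right $S_r$ occurs only through $\psi^{(1)}$, as $S_r/r$, and no higher $S_n$ occurs. By induction,
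\begin{equation}
K_r^{(1)}=\frac{S_r}{r(r^2-1)}+\big(\mbox{a fixed affine function of }S_0,\dots,S_{r-1}\big).
\label{tri}
\end{equation}
This holds for any number of fermion species, and has two consequences.

\begin{enumerate}
\item {\em The distribution determines the coloured spectrum.} The growth of $\overline n$ gives $b$ and $k_1$, hence $S_0$ and $S_1$. Equation (\ref{tri}) then gives $S_2,S_3,\dots$ in turn. Suppose two spectra, each with at most $p$ distinct Casimirs, agree up to rank $2p-1$. Their difference is a set of weights at no more than $2p$ values of $\rho$, whose first $2p$ power sums vanish. The Vandermonde determinant is non-zero, so all the weights vanish. The Casimirs, and the total $\tau_R$ at each of them, are therefore equal.

\item {\em No set of new fermions can act through the running alone.} This would require $S_1$ and $S_2$ to be unchanged. But $S_2$ is a sum of non-negative terms, so each new fermion would need $C_R=N_c/2$. The non-trivial representations of $SU(3)$ have $C_R=4/3$ or $C_R\ge3$, so none qualifies.
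\end{enumerate}

We now compute the dispersion through order $a$. Let $\chi_2$, $\psi_2$ and $W_2$ be the coefficients of $u^2/2$. Set $M=\chi_2+\psi_2+N_g^2$ and $e_R=2c_RX-N_g$. Equations (\ref{kno}) give
\begin{align}
W_2'&=aM,\qquad\chi_2'=W_2-\tfrac32aM,\nonumber\\
\psi_2'&=-\tfrac13aM+a\sum_R\tau_R\big[\rho_R\chi_2-\psi_2+e_R^2-\tfrac{13}6(W_2+2we_R)\big].
\end{align}
We insert $X'=\gamma_+X$, $N_g=X(1+n_1\sqrt a+n_2a)$, $\psi_2=X^2(p_1\sqrt a+p_2a)$ and $\chi_2=K_2X^2$. Comparing powers of $\sqrt a$ here and in Eqs.~(\ref{lin}) yields
\begin{align}
n_1&=S_1-\tfrac13,\qquad
n_2={\rm const}+n_1\big(\tfrac{25}{24}-\tfrac54S_0-\tfrac12S_1\big)-\tfrac{13}6S_0,\nonumber\\
p_1&=-\tfrac29+\tfrac16S_1+\tfrac12S_2,\\
p_2&={\rm const}-\tfrac{17}{27}S_0-\tfrac{179}{72}S_1+\tfrac{25}{72}S_2-\tfrac1{36}S_0S_1-\tfrac{17}{18}S_1^2-\tfrac14S_0S_2-\tfrac16S_1S_2 .\nonumber
\end{align}
With $U=\frac19S_0+\frac5{18}S_1+\frac16S_2$, the result is
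\begin{align}
K_2=\frac13&+\Big(U-\frac{55}{54}\Big)\sqrt a\nonumber\\
&+\Big[{\rm const}+\frac{11}{81}S_0-\frac{577}{648}S_1-\frac{S_2}{24}-\frac56(S_0+2S_1)\,U\Big]a .
\label{K2}
\end{align}
For $N_c=3$ and $N_f=5$, at equal values of $\alpha_s(Q)$, a gluino changes the normalized variance by
\begin{equation}
\delta\,\frac{\sigma_n^2}{\overline n^{\,2}}=\frac5{24}\sqrt a-0.590\,a .
\label{var}
\end{equation}
The running accounts for only one fifth of the first term.

\section{Comparison with Earlier Results}

The equations can be tested in three limits, none of which was used in deriving them.

\begin{enumerate}
\item At fixed coupling, the growing solution of Eqs.~(\ref{lin}) obeys
\begin{equation}
\gamma^2=a-a\gamma\big(\tfrac{11}6-S_1\big)+a^2\big[S\big(\tfrac13-S_1\big)-\tfrac{13}6S_0+{\rm const}\big].
\end{equation}
Take only quarks, put $\varphi=N_fT_R/N_c$ and convert to the $\overline{\rm MS}$ coupling. The flavour dependence of the $a^{3/2}$ term of $\gamma$ is then
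\begin{equation}
\tfrac1{288}\big[-56\varphi(5+2c_q)+16\varphi^2(1+4c_q-12c_q^2)\big].
\end{equation}
This agrees with the NNLL result \cite{KVY,BKK}, given in Eq.~(36) of Ref.~\cite{BKK} (whose last term is to be read inside the bracket). It tests the second-order terms of Eqs.~(\ref{m1}) and (\ref{m3}).

\item The coefficient of $2d$ in $\overline n$ is the number of heavy pairs. With $L=\ln(Q^2/m^2)$, Eq.~(\ref{small}) gives for secondary heavy quarks
\begin{equation}
\Big(\frac{\alpha_s}\pi\Big)^2C_FT_R\Big[\frac{L^3}{18}-\frac{19L^2}{36}+\dots\Big].
\end{equation}
These are the first two logarithms of the fixed-order rate \cite{HJKT}. This tests the position of the threshold.

\item Without gluinos, the first two terms of Eq.~(\ref{K2}) give
\begin{equation}
\frac{\overline{n^2}}{\overline n^{\,2}}=\frac{11}8\Big[1-\frac{4455-40N_f}{1782}\sqrt{\frac{\alpha_s}{6\pi}}\Big],
\end{equation}
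which is the result of Malaza and Webber \cite{MW}. This tests the non-linear terms. A gluino replaces 4455 by 3645.
\end{enumerate}

We disagree with Ref.~\cite{Cuy}, and the reason is a colour factor. A singlet pair of fermions radiates with density $2c\,a$ per unit of rapidity and of $\ln k_\perp^2$. That reference uses this for quarks, but takes $a$ instead of $2a$ for gluinos. This amounts to $c=1/2$, which by the previous section is the one value for which the direct effect vanishes.

With $c=1$, Eq.~(\ref{k1}) gives $\overline n\propto a^{B/2-1/4}\exp[2/(b\sqrt a)]$, where
\begin{equation}
B=\frac{9+2N_f/N_c^3}{9-2N_f/N_c}.
\end{equation}
Ref.~\cite{Cuy} has 11 in place of 9 in the numerator. This first-order correction also follows from the standard MLLA formula \cite{Mue} by a change of colour factors, and we do not claim it as new.

\section{Conclusion}

We have derived the effect of a massive gluino, or any other heavy coloured fermion, on the hadron multiplicity distribution through relative order $\alpha_s$. It is contained in Eqs.~(\ref{m1})--(\ref{m4}). To our knowledge this is the first treatment of a mass threshold in the multiplicity distribution that is complete beyond the MLLA. It yields the closed form (\ref{sol}) for the average, the decoupling relation (\ref{dec}) and the dispersion (\ref{K2}). It also shows that the multiplicity distribution is sensitive to the colour charge of a new fermion, and not only to its contribution to the running.

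The new terms are large. For $\alpha_s=0.1$ and a stable gluino, the two corrections in Eq.~(\ref{Zp}) are $-12\%$ and $+8\%$, so the MLLA alone is not a reliable guide. Near threshold the two series in Eq.~(\ref{small}) are comparable until $t$ is about ten, and a quantitative prediction there would need matching to a fixed-order calculation. We have therefore made no fit to data and set no mass limit. Nor do we improve on the growth rate of the massless theory \cite{Wang}. Equation (\ref{dec}) supplies the threshold factor needed to continue that rate across a heavy flavour at N$^3$LL accuracy.

\end{document}
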